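\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\GLB}{\mathbb{GLB}}
\newcommand{\GL}[1]{\mathbb{GL}(#1,q)}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\renewcommand{\H}{\mathcal H}
\newcommand{\HH}{\mathbf H}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\Sm}{\mathcal S}
\newcommand{\Ex}{\mathbb E}
\newcommand{\PP}{\mathsf P}
\newcommand{\e}{\mathsf e}
\newcommand{\ka}{\varkappa}
\newcommand{\la}{\lambda}
\newcommand{\1}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
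\DeclareMathOperator{\End}{End}

\begin{document}

\title{Irreducible groupoid models for all characters of the group of infinite matrices over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a geometric construction of every traceable factor representation of the group $\GLB$ of almost upper-triangular infinite matrices over a finite field. Gorin, Kerov and Vershik built such representations on a groupoid of flags for the unipotent traces with $\beta=0$ and $\sum\alpha_i=1$. They left open the other parameters, starting with $\alpha=\beta=0$, and the cyclicity of their distinguished vector. We settle both problems.

Our flags are indexed by a linearly ordered alphabet, which may be continuous, and their graded pieces carry trivial, Steinberg or finite-dimensional representations. This covers all Thoma parameters, all non-unipotent traces, and the characters which are infinite on the Schwartz--Bruhat algebra.

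The resulting representation of $\GLB\times\GLB$ is irreducible, and the distinguished vector is cyclic, if and only if the signed masses of the letters weakly decrease along the alphabet. The proof rests on an exact formula for the distance from an asymptotic element of the Iwahori--Hecke algebra to a multiplication operator.
\end{abstract}

\tableofcontents

\section*{Historical preface}

The group $\GLB$ was introduced by Kerov, Vershik and Zelevinsky in the early 1980s. The program for its representation theory was outlined in \cite{VK_4d}, and the basic results were proved by Gorin, Kerov and Vershik in \cite{GKV}. That paper raised two groups of questions. The first concerns central measures on triangular matrices; it led to the law of large numbers of Bufetov and Petrov \cite{BP} (see also \cite{Go}) and to Matveev's proof of the Kerov conjecture \cite{Mat}. The second concerns the construction of the representations themselves. Here the closest later work known to us is Neretin's realization \cite{Ne} of a family of traces of the Iwahori--Hecke algebra. The present article deals with the second group.

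\section{Introduction}

\subsection{Overview}

The extreme finite traces of the Schwartz--Bruhat algebra $\A$ of $\GLB$ are indexed by Thoma parameters $(\alpha,\beta)$ and a discrete label $f$. Put $\gamma=1-\sum(\alpha_i+\beta_i)$. For $f=\emptyset$, $\beta=0$, $\gamma=0$, the trace is realized in \cite[Section 5]{GKV} on a \emph{cyclic subspace} of $L_2$ on a groupoid of flags. The only other case treated there is $\beta_1=1$. Section 1.4 of \cite{GKV} poses the problems of constructing the remaining unipotent representations, and of deciding whether the cyclic subspace is the whole space.

We obtain the following results.
\begin{itemize}
\item We construct a groupoid model for \emph{every} character of $\GLB$. The parameters $\alpha,\beta,\gamma,f$ are arbitrary, and the characters which take infinite values on $\A$ are included.
\item We prove a necessary and sufficient condition for the model to be irreducible, or equivalently cyclic.
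\item Every character has a model satisfying this condition. So its two-sided representation is the \emph{entire} $L_2$ space of the groupoid.
\item As a consequence, the corresponding factor representation is decomposed into irreducible representations, which act on orbits of flags.
\end{itemize}

\subsection{Construction of representations of $\GLB$}

A flag is a decreasing filtration of the countable-dimensional space over $\mathbb F_q$, indexed by real numbers which we call \emph{letters}. Its Schubert cell is encoded by an infinite word. We take the letters of this word independent, with a common law $\nu$. The atoms of $\nu$ are \emph{even}, with masses $\alpha_i$, or \emph{odd}, with masses $\beta_j$. The continuous part has mass $\gamma$. The graded piece at an odd letter carries the Steinberg representation. Two more letters, each occurring finitely many times, account for the discrete parameters.

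For example, the trace with $\alpha=\beta=0$ comes from the Lebesgue measure on $(0,1)$. Its model consists of scalar functions on pairs of flags.

\subsection{Cyclicity and the order of the letters}

The trace depends only on the masses of the letters, but the model depends also on their order. We prove that the model is irreducible exactly when the alphabet reads, from left to right,
\begin{equation}\label{eq_order}
 \alpha_1\ge\alpha_2\ge\cdots,\qquad \text{continuous part},\qquad \cdots\le\beta_2\le\beta_1 .
\end{equation}
In particular, the flag model of \cite[Section 5.4]{GKV} is cyclic if and only if the positive probabilities of the symbols $0,1,2,\dots$ weakly decrease. The Grassmannian model of \cite[Section 5.3]{GKV} with $0<t_1<1$ is cyclic if and only if $t_1\le 1/2$.

The main step is to recover the first letter of the word from the group action. We average the first Hecke generator over the subalgebra generated by the others, and compute the norm of the result with the help of random Young diagrams. We compare it with the norm of the projection of that generator onto functions of the first letter. The two norms agree precisely for the order \eqref{eq_order}.

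\subsection{Motivations and comments}

Groupoid models on words go back to the work of Vershik and Kerov on $S(\infty)$ \cite{VK_S}. For $S(\infty)$ the order of letters is irrelevant, and coinciding parameters obstruct cyclicity, see \cite{Ol}. For $\GLB$ the order is decisive and coinciding parameters are harmless. Our averaged generator is a $q$--analogue of the asymptotic transposition of Olshanski and Okounkov \cite{Ol,Ok}.

Neretin \cite{Ne} realized the traces of the infinite Iwahori--Hecke algebra with $\gamma=0$ by $R$--matrices. He works in a cyclic span and passes to $\GLB$ through a reproducing kernel. Such $R$--matrices reappear in our Proposition \ref{prop_Hecke}. For finitely many even letters whose masses form a geometric progression with ratio $q^{\pm1}$, the algebra they generate was studied in subfactor theory. Pimsner and Popa \cite{PP} found the case of two letters in which it is the whole centralizer of a product state; see \cite{Saw} and \cite[Section 4]{INT} for more letters and for the opposite order.

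The order \eqref{eq_order} is also the one for which the RSK correspondence is an isomorphism between random words and random infinite tableaux, by theorems of Romik and \'Sniady \cite{RS,Sn}. Our criterion can be viewed as an operator counterpart of these theorems, although we do not use them. We do not compute the decomposition of the reducible models.

\subsection{List of main notations and theorems}

\begin{flushleft}
{\bf Notations:}

$\omega=(\alpha,\beta)$ --- Thoma parameters; $s_\la(\omega)$ --- specialized Schur function

$f$, $\ka$ --- discrete parameters of a character; $d=|f|$, $s=|\ka|$

$\nu$ --- law of a letter; $\theta(a)$ --- signed mass of the letter $a$

$\Pi$ --- representation of $\GLB\times\GLB$ in the groupoid space $\HH$

$\H(n)$, $\H[m,n]$ --- Iwahori--Hecke algebras; $\hbar=(q-1)/(q+1)$

\medskip
{\bf Key theorems:}

\emph{Theorem \ref{th_trace}} computes the trace of the model.

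\emph{Theorem \ref{th_criterion}} is the criterion for irreducibility and cyclicity.

\emph{Theorem \ref{th_main}} realizes all characters.

\emph{Theorem \ref{th_defect}} is the distance formula behind the criterion.
\end{flushleft}

\section{The group $\GLB$ and its characters}

\subsection{Basic definitions}

Let $V=\bigcup V_n$, where $V_n=\mathbb F_q^n$. The group $\GLB$ is the union of the compact open subgroups $\GLB_n$, which consist of the automorphisms of $V$ preserving $V_m$ for all $m\ge n$. We write $\B=\GLB_0$, and $\B_n$ for the upper-triangular subgroup of $\GL n$. Functions on $\GLB_n$ which factor through $\GL n$ form a convolution algebra $\A_n\simeq\mathbb C[\GL n]$, and $\A=\bigcup\A_n$.

A \emph{character} is a nonzero lower semicontinuous semifinite trace $\chi$ of $C^*(\GLB)$ which generates a factor representation. Up to scalars, characters classify the traceable factor representations up to quasi-equivalence \cite{Di}. Put
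\[
 \mathcal I_\chi=\{a\in\A\mid \chi(a^*a)<\infty\}.
\]
The completion $L_2(\chi)$ of $\mathcal I_\chi$ for the seminorm $\chi(a^*a)^{1/2}$ carries the \emph{standard representation} of $\GLB\times\GLB$, by left and right translations. Its restriction to the first factor is the factor representation of $\chi$.

\subsection{Facts from representation theory of $\GL n$ and $\H(n)$}

We use the following facts from \cite{M,Zel} and \cite[Section 2]{GKV}. Let $\pi^\la$ be the unipotent representation indexed by a Young diagram $\la$. One row gives the trivial representation and one column gives the Steinberg representation. The characteristic map $\pi^\la\mapsto s_\la$ turns parabolic induction $\circ$ into multiplication of symmetric functions.

Each irreducible representation of $\GL n$ is uniquely of the form $\pi^f\circ\pi^\la$. Here $f$ belongs to the countable set $\mathcal{CY}'$ of labels with empty unipotent part, $\pi^f$ is a representation of $\GL{|f|}$, and $|f|+|\la|=n$. The Bratteli diagram of $\A$ has vertices $(f,\la)$. It is a disjoint union of Young graphs, one for each $f$.

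The $\B$--biinvariant functions form the algebra $\H(\infty)=\bigcup\H(n)$. It has self-adjoint generators $T_i$ with $T_i^2=(q-1)T_i+q$. The irreducible $\H(n)$--modules are the spaces $\Sm^\la$ of $\B_n$--fixed vectors in $\pi^\la$. Their dimensions $\dim\la$ and their restriction rules are those of the symmetric group. Let $\H[m,n]$ be generated by $T_m,\dots,T_{n-1}$. Put
\[
 \hbar=\frac{q-1}{q+1},\qquad U_i=\frac{2T_i-q+1}{q+1},\qquad \psi(r)=\hbar\,\frac{q^r+1}{q^r-1}.
\]
Then $U_i^2=1$, $\psi(\pm1)=\pm1$, and $\psi(r)\to\pm\hbar$ as $r\to\pm\infty$.

We need the orthogonal form \cite{We,Ma}, transported by the inner automorphism $T_i\mapsto T_{n-i}$. The module $\Sm^\la$ has an orthonormal basis indexed by chains $\la=\la^{1}\supset\la^{2}\supset\dots\supset\la^{n+1}=\emptyset$, where $\la^i$ is the type of the vector under $\H[i,n]$. Let $c_i$ be the content (column minus row) of the box $\la^i\setminus\la^{i+1}$. Then
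\begin{gather}
 \text{the diagonal entry of $U_i$ is }\psi(c_i-c_{i+1}),\label{eq_diag}\\
 J_{m,n}:=q^{m-n}\,T_m\cdots T_{n-1}T_{n-1}\cdots T_m\ \text{ acts by }\ q^{c_m}.\label{eq_JM}
\end{gather}

\subsection{Classification of characters}

Let $\omega=(\alpha,\beta)$ be two weakly decreasing nonnegative sequences with $\gamma=1-\sum(\alpha_i+\beta_i)\ge0$. We denote by $s_\la(\omega)$ the specialization of $s_\la$ at
\[
 p_1=1,\qquad p_m=\sum\alpha_i^m+(-1)^{m-1}\sum\beta_i^m\quad(m\ge2).
\]
The probability measures $M_n(\la)=\dim\la\cdot s_\la(\omega)$ satisfy the law of large numbers of \cite{VK_LLN}: $\la_i/n\to\alpha_i$ and $\la'_i/n\to\beta_i$ in probability.

We call $\omega$ \emph{finitary} if $\gamma=0$ and there are finitely many nonzero parameters, say $k$ among the $\alpha_i$ and $l$ among the $\beta_j$. In this case $\la^\circ$ denotes the diagram obtained from $\la$ by deleting the first $k$ rows and the first $l$ columns. We also view $\la^\circ$ as a subset of $\la$. One has $s_\la(\omega)>0$ if $\la^\circ=\emptyset$, and $s_\la(\omega)=0$ otherwise \cite{BR}.

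\begin{theorem}[Classification of characters]\label{th_class}
Up to positive factors, the characters of $\GLB$ are the traces $\chi^{\omega,f,\ka}$, where $f\in\mathcal{CY}'$, $\ka$ is a Young diagram, and $\omega$ is finitary if $\ka\ne\emptyset$. The trace $\chi^{\omega,f,\ka}$ vanishes on minimal projections of type $(f',\la)$ with $f'\ne f$. On those of type $(f,\la)$ it equals $\varphi(\la)$, where $\varphi(\la)=s_\la(\omega)$ if $\ka=\emptyset$, and otherwise
\begin{equation}\label{eq_phi}
 \varphi(\la)=\begin{cases}
 s_{\la\setminus\la^\circ}(\omega),&\la^\circ=\ka,\\
 +\infty,&\la^\circ\subsetneq\ka,\\
 0,&\la^\circ\not\subset\ka.
 \end{cases}
\end{equation}
\end{theorem}

This statement is not new. Characters correspond to indecomposable finite or semifinite harmonic functions on the Bratteli diagram, and each such function lives on one component. The case $\ka=\emptyset$ is the classification theorem of \cite{GKV}. The semifinite functions \eqref{eq_phi} on the Young graph were classified by Vershik and Kerov \cite{VK_K} and by Wassermann \cite[Chapter III, Section 6]{Wa}; see also \cite{Sa}.

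\section{Groupoid construction for the representations of $\GLB$}

\subsection{Alphabets and flags}

\begin{definition}
An \emph{alphabet} consists of the following data.
\begin{enumerate}
\item A probability measure $\nu$ on $(0,1)$, some of whose atoms are declared \emph{odd}. All other letters are \emph{even}.
\item A label $f\in\mathcal{CY}'$, attached to the letter $\bullet=1$.
\item A diagram $\ka$. If $\ka\ne\emptyset$, then $\nu$ has finite support, and $\ka$ is attached to a letter $*\in(0,1)$ outside this support.
\end{enumerate}
The letters $\bullet$ and $*$ are called \emph{marked}. The masses of the even and of the odd atoms, in decreasing order, form the sequences $\alpha$ and $\beta$.
\end{definition}

Put $d=|f|$ and $s=|\ka|$. A \emph{word} is a sequence $x=(x_1,x_2,\dots)$ in $(0,1]$ which contains $\bullet$ exactly $d$ times and $*$ exactly $s$ times. Let $\PP$ be the $\sigma$--finite measure on words which is the counting measure on the positions of the marked letters, times the product of copies of $\nu$ at the other positions.

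We write $x\sim y$ if the words differ by a finite permutation, and $[x]$ for the class of $x$. The relation $\sim$ carries the measure
\[
 \int F\,dR=\int\sum_{x\sim y}F(x,y)\,\PP(dy).
\]
It is symmetric in $x$ and $y$, because $\PP$ is invariant under finite permutations.

\begin{definition}
A \emph{flag} in a vector space $W$ is a function $X:W\setminus\{0\}\to(0,1]$ such that all the sets $X^{\ge a}=\{0\}\cup\{X\ge a\}$ are subspaces. Its graded pieces are $\gr_aX=X^{\ge a}/X^{>a}$. For a flag in $V$ we put $X_n=X|_{V_n}$. The \emph{symbol} of $X$ is the sequence $x_n=\max\{X(w)\mid w\in V_n\setminus V_{n-1}\}$.
\end{definition}

Fix a nonzero coset of $V_n$ in $V_{n+1}$. An extension of $X_n$ with a given letter $x_{n+1}=a$ is specified by a vector $w$ of this coset, through the rule $X(w+w')=\min(a,X(w'))$ for $w'\in V_n$. The vector $w$ matters only modulo $X_n^{\ge a}$. Hence $\dim\gr_aX_n$ is the number of letters $a$ among $x_1,\dots,x_n$. Also, the number of flags in $V_n$ with symbol $(x_1,\dots,x_n)$ is $q^{\iota_n(x)}$, where
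\[
 \iota_n(x)=\#\{i<j\le n\mid x_i<x_j\}.
\]
Let $m_x$ be the probability measure on the \emph{Schubert cell} of flags with symbol $x$ whose projection to each $V_n$ is uniform.

For flags $X,Y$ with symbols $x\sim y$, the difference $\iota_n(x)-\iota_n(y)$ stabilizes, and we denote its limit by $\iota(X,Y)$. An element $g\in\GLB_n$ permutes the first $n$ letters of a symbol and keeps the others. It maps the extensions of $X_n$ with prescribed further letters bijectively onto those of $gX_n$. So for $m=\sum_{y\sim x}m_y$ we have
\begin{equation}\label{eq_RN}
 m(g\cdot dX)=q^{-\iota(gX,X)}\,m(dX).
\end{equation}

\subsection{The Steinberg bundle}

A \emph{pencil} is the set of the $q+1$ complete flags of subspaces of $W$ obtained by varying one subspace of a given complete flag. For $\dim W<\infty$, the Steinberg module $St(W)$ is spanned by unit vectors $\mathrm{st}_F$, indexed by complete flags $F$, with
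\[
 \langle \mathrm{st}_F,\mathrm{st}_{F'}\rangle=(-q)^{-\ell(F,F')}.
\]
Here $\ell$ is the length of the permutation giving the relative position. Indeed, these are the normalized images of the delta functions under the Hecke idempotent proportional to $\sum_w(-q)^{-\ell(w)}T_w$. The sum of the vectors $\mathrm{st}_F$ over a pencil is zero. If $W'\subset W$ is a hyperplane, then adding $W$ to complete flags of $W'$ preserves $\ell$. This gives a canonical isometric embedding $St(W')\to St(W)$.

If $\pi$ is a unitary representation of $\GL m$ and $\dim W=m$, we let $\pi(W)$ be the Hilbert space associated with $\pi$ and the set of bases of $W$. For a flag $Z$ in $V_n$ whose symbol contains all $d+s$ marked letters, put
\[
 E_Z=\pi^f(\gr_\bullet Z)\otimes\pi^\ka(\gr_*Z)\otimes\bigotimes_{a\text{ odd}}St(\gr_aZ).
\]
For a flag $X$ whose symbol is a word, let $E_X$ be the Hilbert inductive limit of the spaces $E_{X_n}$. Every $g\in\GLB$ induces a unitary map $g:E_X\to E_{gX}$. At level $n$ these objects depend only on finitely many combinatorial data: the subspaces of the flag and the types of its letters. This defines their measurable structure.

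Let $\E_x$ be the space of sections of $E$ which are square-integrable with respect to $m_x$, and let $\E_{[x]}=\bigoplus_{y\sim x}\E_y$. By \eqref{eq_RN}, the formula
\[
 (\pi_{[x]}(g)\phi)(gX)=q^{\iota(gX,X)/2}\,g\phi(X)
\]
defines a unitary representation of $\GLB$ in $\E_{[x]}$. We often abbreviate it to $\pi$.

We next describe its finite approximations. Let $\ba$ be a weakly increasing sequence of $n$ letters which contains all the marked ones, and let $n_a$ be the multiplicity of $a$ in it. Let $I(\ba)$ be the space of sections of $E$ over the flags in $V_n$ whose symbols are rearrangements of $\ba$, with the counting measure. This representation of $\GL n$ is parabolically induced. It is the product of $\pi^f$ and the unipotent representation with characteristic
\begin{equation}\label{eq_char}
 s_\ka\prod_{a\text{ even, unmarked}}h_{n_a}\prod_{a\text{ odd}}e_{n_a}.
\end{equation}

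Suppose that $x$ has no marked letters after position $n$, and that $\ba$ rearranges $x_1,\dots,x_n$. Send $\phi\in I(\ba)$ to the section which equals $q^{\iota_n(y)/2}\phi(Y_n)$ on flags $Y$ whose symbol $y\sim x$ agrees with $x$ after position $n$, and is zero elsewhere. This is an isometric $\GLB_n$--equivariant embedding $I(\ba)\to\E_{[x]}$. Different tails give orthogonal images. Let $\Theta_n$ be the projection onto the sum of the images. It commutes with $\GLB_n$ and with the projections onto the spaces $\E_y$, and $\Theta_n$ increases to $1$. In particular, $\pi$ is continuous.

\subsection{The representation and its trace}

The \emph{groupoid} of the alphabet is the set of pairs of flags $(X,Y)$ with symbols $x\sim y$. We equip it with the measure $\int m_x\otimes m_y\,dR(x,y)$.

\begin{definition}
$\HH$ is the Hilbert space of square-integrable kernels on the groupoid, where $K(X,Y)$ is a Hilbert--Schmidt operator $E_Y\to E_X$. The group $\GLB\times\GLB$ acts in $\HH$ by
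\[
 (\Pi(g,h)K)(gX,hY)=q^{(\iota(gX,X)+\iota(hY,Y))/2}\,gK(X,Y)h^{-1}.
\]
\end{definition}

Equivalently, $K$ is a matrix of Hilbert--Schmidt blocks $K_{xy}:\E_y\to\E_x$, with $\|K\|^2=\int\|K_{xy}\|_{HS}^2\,dR$, and $\Pi(g,h)K=\pi(g)K\pi(h)^{-1}$. Thus
\begin{equation}\label{eq_integral}
 \Pi(\,\cdot\,,1)=\int^\oplus\pi_{[y]}\otimes 1_{\overline{\E_y}}\ \PP(dy),
\end{equation}
and symmetrically for the second factor. So $\Pi$ is a continuous unitary representation, and $\HH$ is an $\A$--bimodule. For $a\in\A$, let $\hat a$ be the block matrix $(\pi(a)_{xy})$.

\begin{theorem}[Trace of the groupoid model]\label{th_trace}
For any alphabet, let $\chi=\chi^{\omega,f,\ka}$. Then $\|\hat a\|^2=\chi(a^*a)$ for all $a\in\A$. Hence $a\mapsto\hat a$ embeds the standard representation $L_2(\chi)$ into $\HH$.
\end{theorem}

\noindent{\bf Remark.} Let $\ka=\emptyset$. Integration over the diagonal, $v(K)=\int\tr K_{xx}\,\PP(dx)$, satisfies $v(aK)=\langle K,\widehat{a^*}\rangle$ on locally constant kernels for which these integrals converge. So the cyclic subspace of the generalized vector $v$ is the closure of $\{\hat a\}$. When $\nu$ is purely atomic, $\beta=0$ and $f=\emptyset$, the pair $(\Pi,v)$ is the one defined in \cite[Sections 5.3, 5.4]{GKV}.

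\begin{proof}
Put $b=a^*a$. By monotone convergence,
\[
 \|\hat a\|^2=\int\tr\pi(b)_{yy}\,\PP(dy)=\lim_{n\to\infty}\int\tr(\Theta_n\pi(b))_{yy}\,\PP(dy).
\]
Group together the rearrangements of $y_1,\dots,y_n$. The last integral becomes the integral of the trace of $b$ in $I(\ba)$ over weakly increasing sequences $\ba$, with respect to the product measure on their unmarked letters. By the Cauchy identity, the integral of \eqref{eq_char} is the component of degree $n-d$ of
\[
 s_\ka\,\exp(\gamma h_1)\prod_i\Bigl(\sum_m\alpha_i^mh_m\Bigr)\prod_j\Bigl(\sum_m\beta_j^me_m\Bigr)
 =s_\ka\sum_\rho s_\rho(\omega)s_\rho=\sum_\Lambda s_{\Lambda/\ka}(\omega)s_\Lambda .
\]

The element $b$ is a nonnegative combination of minimal projections of some $\A_m$, so we may assume that it is one of them. If its type is $(f',\la)$ with $f'\neq f$, we get zero. For type $(f,\la)$, put $N=n-d-|\la|$. We get
\begin{equation}\label{eq_sum}
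 \sum_{|\Lambda|=n-d}\dim(\Lambda/\la)\,s_{\Lambda/\ka}(\omega)
 =\bigl(s_\ka^\perp(s_\la p_1^N)\bigr)(\omega)
 =\sum_{\rho\subset\ka}\binom N{|\ka/\rho|}\dim(\ka/\rho)\,s_{\la/\rho}(\omega).
\end{equation}
For $\ka=\emptyset$ this is $s_\la(\omega)$, as required.

Let $\ka\ne\emptyset$. If $s_{\la/\rho}(\omega)\ne0$, then $\la/\rho$ is a union of $k$ horizontal and $l$ vertical strips. Then $\la_{i+k}\le\rho_i+l$ for all $i$, that is, $\rho\supset\la^\circ$. For $\rho=\la^\circ$ we use the expansion $s_{\la/\rho}=\sum_\mu c^\la_{\rho\mu}s_\mu$. The only $\mu\subset\la$ of the right size with $\mu^\circ=\emptyset$ is $\la\setminus\la^\circ$, and its coefficient is $1$. So $s_{\la/\rho}(\omega)=s_{\la\setminus\la^\circ}(\omega)>0$ for this $\rho$. Therefore \eqref{eq_sum} tends to \eqref{eq_phi}.
\end{proof}

\section{Irreducibility of the groupoid models}

\subsection{Irreducibility: formulations}

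Put $\theta(a)=\nu(\{a\})$ for even $a$, and $\theta(a)=-\nu(\{a\})$ for odd $a$. In particular, $\theta(*)=0$.

\begin{definition}
An alphabet is \emph{monotone} if $\theta$ is weakly decreasing on a set of full $\nu$--measure, which is required to contain $*$ when $\ka\ne\emptyset$.
\end{definition}

This is the order \eqref{eq_order}, with $*$ placed between the even and the odd atoms.

\begin{theorem}[Irreducibility criterion]\label{th_criterion}
For any alphabet the following conditions are equivalent:
\begin{enumerate}
\item the alphabet is monotone;
\item the representation $\Pi$ of $\GLB\times\GLB$ is irreducible;
\item the kernels $\hat a$, $a\in\mathcal I_\chi$, are dense in $\HH$. For $\ka=\emptyset$ this means that $v$ is cyclic.
\end{enumerate}
\end{theorem}

\begin{theorem}[Realization of all characters]\label{th_main}
Every character $\chi$ of $\GLB$ is proportional to the trace of a monotone alphabet. For such an alphabet:
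\begin{enumerate}
\item the representation $\Pi$, on the whole space $\HH$, is the standard representation of $\chi$;
\item its restriction to the first factor is a factor representation, of type $I$ if $\nu$ is a single atom and of type $II_\infty$ otherwise;
\item the representations $\pi_{[y]}$ in the decomposition \eqref{eq_integral} are irreducible for $\PP$--almost all $y$.
\end{enumerate}
\end{theorem}

\subsection{Restriction to the Iwahori--Hecke algebra}

Fix a minimal projection $\e\in\A_d$ of type $(f,\emptyset)$. For $d=0$ it is the indicator function of $\B$. Let $\sigma_i$ denote the transposition of the $i$th and $(i+1)$st letters of a word.

\begin{proposition}\label{prop_Hecke}
There is an isomorphism $\e\A\e\simeq\H(\infty)$ with the following properties. The space $\e\E_{[x]}$ is the orthogonal sum of one copy of $\Sm^\ka$ in each $\E_y$ such that $y$ begins with $d$ letters $\bullet$. After these letters are deleted, the generators act in $\ell_2([x])\otimes\Sm^\ka$ by
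\begin{equation}\label{eq_R}
 T_i=\sqrt q\,\1_{x_i\ne x_{i+1}}\,\sigma_i+(q-1)\1_{x_i<x_{i+1}}+\1_{x_i=x_{i+1}}D_i .
\end{equation}
Here $D_i=q$ for an even unmarked letter and $D_i=-1$ for an odd letter. If $x_i$ and $x_{i+1}$ are the $j$th and $(j+1)$st stars, then $D_i$ is $T_j$ acting in $\Sm^\ka$.

Moreover, $\e\E_{[x]}$ generates the $\A$--module $\E_{[x]}$, and $\e\HH\e$ generates the bimodule $\HH$.
\end{proposition}

\begin{proof}
First let $d=0$. A complete flag $F$ in $V_n$ induces a complete flag in each $\gr_aZ$. For an odd letter this gives a vector $\mathrm{st}$. For the star, any basis adapted to the induced flag identifies $w\in\Sm^\ka$ with one and the same vector of $\pi^\ka(\gr_*Z)$. Let $\varepsilon_Z(F,w)\in E_Z$ be the tensor product of these vectors, and let $F^0$ be the standard flag.

For a rearrangement $z$ of $\ba$, let $\phi_{z,w}\in I(\ba)$ be equal to $\varepsilon_Z(F^0,w)$ on flags $Z$ with symbol $z$, and to zero elsewhere. This section is $\B_n$--invariant and has norm $q^{\iota_n(z)/2}\|w\|$. By \eqref{eq_char}, the space of invariants has dimension $\dim\ka$ times the number of rearrangements. So these sections span it.

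The value $(T_i\phi_{z,w})(Z)$ is a sum of vectors $\varepsilon_Z(F,w)$. It runs over those $F\ne F^0$ in the $i$th pencil through $F^0$ with respect to which $Z$ has symbol $z$.

Suppose that $z_i\ne z_{i+1}$ and that $Z$ has symbol $z$ or $\sigma_iz$. All members of the pencil induce the same flags in the graded pieces of $Z$. Exactly one member puts the larger of the two letters first. Hence
\[
 T_i\phi_{z,w}=\phi_{\sigma_iz,w}\quad(z_i>z_{i+1}),\qquad
 T_i\phi_{z,w}=(q-1)\phi_{z,w}+q\phi_{\sigma_iz,w}\quad(z_i<z_{i+1}).
\]
If $z_i=z_{i+1}=a$, then $V_{i+1}/V_{i-1}\simeq\gr_aZ_{i+1}/\gr_aZ_{i-1}$. The pencil is mapped bijectively onto a pencil in $\gr_aZ$, so $T_i$ acts by $D_i$.

Dividing $\phi_{z,w}$ by $q^{\iota_n(z)/2}$ gives \eqref{eq_R}. The images of the normalized sections in $\E_{[x]}$ do not depend on $n$. This proves the first assertion for $d=0$.

Now let $d>0$. The stabilizer of $V_d$ is open in $\GLB$, and it maps onto $\GL d\times\GLB$ with compact kernel. Pulling back functions embeds $\e\otimes\H(n)$ into $\e\A_{d+n}\e$. By the branching rule, $\e$ has rank $\dim\la$ in $\pi^f\circ\pi^\la$, and rank zero in the other irreducible representations of $\A_{d+n}$. So both algebras have dimension $n!$, and they coincide.

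Let $\ba'$ be $\ba$ without the letters $\bullet$. A symbol begins with $d$ such letters exactly when $Z^{\ge\bullet}=V_d$. The sections supported on these flags form the module $\pi^f\otimes I(\ba')$ over the stabilizer of $V_d$. Thus $\e I(\ba)$ contains $\e\pi^f\otimes I(\ba')^{\B_{n-d}}$, and the two spaces have equal dimensions by the rank computation. Deleting the initial letters $\bullet$ does not change the number of pairs counted by $\iota$. So we are back in the case $d=0$.

Finally, let $\mathsf c_n\in\A_n$ be the central projection onto all the types $(f,\la)$. Then $\mathsf c_n\in\A\e\A$, and $\pi(\mathsf c_n)\ge\Theta_n$. So $\pi(\mathsf c_n)\to1$ strongly, which gives the last assertion.
\end{proof}

From now on words contain no letters $\bullet$. Let $\M$ be the von Neumann algebra of the relation $\sim$ on these words \cite{FM}, tensored with $\End\Sm^\ka$. It is generated by the functions of $x$, the operators $\sigma_i$, and $\End\Sm^\ka$. It has the faithful normal trace $\Tr A=\int\tr A_{xx}\,\PP(dx)$. The stars can be moved to the first $s$ positions, so $\sim$ is ergodic by the Hewitt--Savage law. Hence $\M$ is a factor.

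By Proposition \ref{prop_Hecke}, $\e\HH\e=L_2(\M,\Tr)$, and $\H(\infty)$ acts there by left and right multiplications by the elements \eqref{eq_R}. Let $\N\subset\M$ be the von Neumann algebra generated by these elements. Neither algebra depends on $f$. By Theorem \ref{th_trace} with $f=\emptyset$, a minimal projection of type $\la$ in $\H(n)$ has trace $\varphi(\la)$.

\begin{lemma}\label{lemma_reduction}
Conditions 2 and 3 of Theorem \ref{th_criterion} are both equivalent to $\N=\M$.
\end{lemma}

\begin{proof}
Let $\N=\M$. Since $\M$ is a factor, an operator commuting with $\Pi$ is scalar on $\e\HH\e$, and hence on $\HH$. This is condition 2. It implies condition 3, because $L_2(\chi)\ne0$ is an invariant subspace.

Under condition 3, the Hilbert algebra $\e\mathcal I_\chi\e$ is dense in $L_2(\M)$. By the commutation theorem, the commutant of its left multiplications is generated by its right multiplications. Hence $\N'\subset\M'$, and $\N=\M$.
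\end{proof}

\subsection{Corners of a random Young diagram}

For a corner (removable box) $\square$ of $\la$, put $p_\la(\square)=\dim(\la\setminus\square)/\dim\la$. Removing a corner with these probabilities maps $M_n$ to $M_{n-1}$. Put $\ell_j=\la_j-j$. The Frobenius dimension formula shows that, for any $m$ larger than $i$ and the number of rows, the corner in row $i$ has probability
\begin{equation}\label{eq_cotrans}
 p_\la(\text{row }i)=\frac{\ell_i+m}{n}\prod_{j\le m,\ j\ne i}\Bigl(1-\frac1{\ell_i-\ell_j}\Bigr).
\end{equation}

\begin{lemma}\label{lemma_corners}
Choose $n$ uniformly in $\{1,\dots,N\}$, then $\la$ according to $M_n$, and then two independent corners according to $p_\la$. Let $c,c'$ be their contents. As $N\to\infty$:
\begin{enumerate}
\item[(a)] $\mathrm{Prob}(0<|c-c'|\le L)\to0$ for each $L$;
\item[(b)] $\Ex\sum_\square p_\la(\square)^3\to\int\theta^2d\nu$;
\item[(c)] $(c/n,c'/n)$ converges in law to $(\theta(x_1),\theta(x_2))$, where $x_1,x_2$ are independent with law $\nu$.
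\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Long rows and columns.} In \eqref{eq_cotrans}, use $\ell_i-\ell_j\le\ell_i+j$ for $j\ge i+2$. The product over these $j$ telescopes, and we get
\[
 p_\la(\text{row }i)\le\frac{\la_i+1}{n}\Bigl(1-\frac1{\ell_i-\ell_{i+1}}\Bigr)\prod_{j<i}\Bigl(1+\frac1{\ell_j-\ell_i}\Bigr).
\]
On the other hand, summing over $n$ gives
\[
 \Ex\,p_\la(\text{row }i)=N^{-1}\sum_\la M_N(\la)\la_i\to\alpha_i.
\]
We claim that if $\alpha_i>0$, then in probability
\begin{equation}\label{eq_gaps}
 \ell_i-\ell_{i+1}\to\infty,\qquad p_\la(\text{row }i)\to\alpha_i .
\end{equation}
Indeed, by induction on $i$, the product over $j<i$ tends to $1$. So the upper bound equals $\alpha_i\bigl(1-(\ell_i-\ell_{i+1})^{-1}\bigr)$ plus a bounded error which tends to zero in probability. Comparison with the mean gives \eqref{eq_gaps}. The same holds for the columns with $\beta_j>0$.

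\emph{Small atoms.} Let $w_\epsilon(\la)$ be the total mass of the corners with $p_\la(\square)<\epsilon$. We claim that
\begin{equation}\label{eq_small}
 \liminf_{N\to\infty}\Ex\,w_\epsilon\ge\gamma\qquad\text{for every }\epsilon>0.
\end{equation}
A diagram with at most $N$ boxes has at most $\sqrt{2N}$ corners. So the entropy of $p_\la$ is at most $\log(1/\epsilon)+1+\frac12w_\epsilon\log(2N)$. This entropy is the mean of $\log\dim\la-\log\dim(\la\setminus\square)$. Summing over $n$, we find that its expectation is $N^{-1}\sum M_N(\la)\log\dim\la$. It therefore suffices to show that, for $\gamma>0$,
\begin{equation}\label{eq_entropy}
 \sum M_N(\la)\log\dim\la\ge\tfrac\gamma2N\log N-O(N).
\end{equation}

Let $\omega'$ be the specialization obtained from $\omega$ by changing $p_1$ to $1-\gamma$. It is nonnegative on skew Schur functions, and
\[
 M_N(\la)=\sum_{\rho\subset\la}\dim\la\cdot\frac{\gamma^{|\rho|}\dim\rho}{|\rho|!}\,s_{\la/\rho}(\omega').
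\]
View the summands as a joint law of $(\rho,\la)$. The identity
\[
 \sum_{|\la|=N}\dim\la\cdot s_{\la/\rho}=\binom N{|\rho|}\dim\rho\cdot p_1^{N-|\rho|}
\]
shows that $m=|\rho|$ is binomial with parameters $N,\gamma$, and that, given $m$, the diagram $\rho$ has the Plancherel law $(\dim\rho)^2/m!$. This law has at most $2^m$ atoms, so its entropy is at most $m\log2$. Hence the conditional mean of $\log\dim\rho$ is at least $\frac12\log(m!/2^m)$. Since $\dim\la\ge\dim\rho$, Jensen's inequality for $m\log m$ gives \eqref{eq_entropy}.

\emph{Conclusion.} Fix $K$ and put $\delta_K=\sum_{i>K}(\alpha_i+\beta_i)$. Call a corner \emph{heavy} if it lies in a row $i\le K$ with $\alpha_i>0$, or in a column $j\le K$ with $\beta_j>0$. Call the other corners \emph{light}.

By \eqref{eq_gaps}, the masses of the heavy corners tend to the corresponding $\alpha_i$ and $\beta_j$. Their contents, divided by $n$, tend to $\alpha_i$ and $-\beta_j$. The distance from such a content to the content of any other corner tends to infinity.

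The light corners have total mass tending to $\gamma+\delta_K$, and they satisfy $|c|/n\le\delta_K+o(1)$. For small $\epsilon$, with probability tending to one, all corners of mass less than $\epsilon$ are light. In that event
\[
 \sum_{\rm light}p_\la(\square)^2\le\epsilon+\sum_{\rm light}p_\la(\square)-w_\epsilon .
\]
By \eqref{eq_small}, $\limsup\Ex\sum_{\rm light}p_\la(\square)^2\le\delta_K$. So the probability in (a) has upper limit at most $2L\delta_K$. Letting $K\to\infty$ proves (a), (b) and (c).
\end{proof}

\subsection{Irreducibility: proof for finite traces}\label{sect_finite}

In this subsection $\ka=\emptyset$. We write $\M_0,\N_0,\tau$ for $\M,\N,\Tr$; the trace $\tau$ is a state.

Let $O_n$ be the average of $wU_1w^*$ over the unitary group of $\H[2,n]$. It is the orthogonal projection of $U_1$ onto the subspace of $L_2(\M_0)$ commuting with $\H[2,n]$. These subspaces decrease, and $\|O_n\|\le1$. So $O_n$ converges in $L_2$ to a self-adjoint element $O\in\N_0$, which commutes with $T_2,T_3,\dots$. Put
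\[
 u(a)=\int\sgn(b-a)\,\nu(db),\qquad \Phi(a)=\theta(a)+\hbar u(a).
\]

\begin{theorem}[Distance formula]\label{th_defect}
The orthogonal projection of $O$ onto the functions of $x_1$ is $\Phi(x_1)$, and
\begin{equation}\label{eq_defect}
 \|O-\Phi(x_1)\|_2^2=4\hbar\iint_{a<b}\bigl(\theta(b)-\theta(a)\bigr)_+\,\nu(da)\,\nu(db).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq_R}, the diagonal entry of $U_1$ is $\hbar\sgn(x_2-x_1)$ if $x_1\ne x_2$. It is $1$ or $-1$, according to parity, if $x_1=x_2$. Its integral over $x_2$ is $\Phi(x_1)$. A bounded function $F(x_1)$ commutes with $\H[2,n]$, so
\[
 \tau(O_nF(x_1))=\tau(U_1F(x_1))=\int\Phi F\,d\nu.
\]
This proves the first assertion. It follows that the left side of \eqref{eq_defect} is $\|O\|_2^2-\|\Phi\|_2^2$.

For any three real numbers, the sum of $\sgn(b-a)\sgn(b'-a)$ over the cyclic permutations of $(a,b,b')$ is $1-\1_{a=b=b'}$. Put $\mathfrak m=\int\theta^2d\nu$, which is the sum of the cubes of the masses of the atoms. We get $\int u^2d\nu=(1-\mathfrak m)/3$, and hence
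\begin{equation}\label{eq_normPhi}
 \|\Phi\|_2^2=\mathfrak m+\hbar\,\Ex\bigl[(\theta(x_1)-\theta(x_2))\sgn(x_2-x_1)\bigr]+\tfrac13\hbar^2(1-\mathfrak m).
\end{equation}

Now we compute $\|O\|_2^2$. The restriction of $\Sm^\la$ to $\H[2,n]$ is multiplicity free. On its component of type $\mu=\la\setminus\square$, the element $O_n$ acts by the mean of the diagonal entries of $U_1$. By \eqref{eq_diag}, this scalar is
\[
 O_n(\la,\square)=\sum_{\square'}p_\mu(\square')\,\psi(r),\qquad r=c-c',
\]
where $c$ and $c'$ are the contents of $\square$ and $\square'$. The projection of $\H(n)$ onto this component has trace $s_\la(\omega)\dim\mu=M_n(\la)p_\la(\square)$.

The same averaging in the symmetric group turns the transposition $(1,2)$ into $\frac1{n-1}\sum_{i=2}^n(1,i)$. So Young's orthogonal form gives
\[
 \sum_{\square'}\frac{p_\mu(\square')}{r}=\frac c{n-1}.
\]
The corners of $\mu$ are of two kinds. The new ones have $r=\pm1$, and for them $\psi(r)=1/r$. The others are the corners $\square'\ne\square$ of $\la$. For them $|r|\ge2$, and \eqref{eq_cotrans} gives
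\[
 p_\mu(\square')=\frac n{n-1}\cdot\frac{r^2}{r^2-1}\,p_\la(\square').
\]
Subtracting the two sums, we obtain the exact identity
\[
 O_n(\la,\square)=\frac c{n-1}+\frac n{n-1}\sum_{\square'\ne\square}p_\la(\square')\,\zeta(r),\qquad
 \zeta(r)=\frac{r^2}{r^2-1}\Bigl(\psi(r)-\frac1r\Bigr).
\]

The function $\zeta$ is bounded and tends to $\pm\hbar$ as $r\to\pm\infty$. The sequence $\|O_n\|_2^2$ converges, so we may compute its limit by averaging over $n\le N$. By Lemma \ref{lemma_corners}(a), we may then replace $O_n(\la,\square)$ by
\[
 \frac cn+\hbar\sum_{\square'}p_\la(\square')\sgn(c-c').
\]
Distinct corners have distinct contents. So, as in \eqref{eq_normPhi}, the mean square of this expression is
\[
 \Ex\frac{c^2}{n^2}+\hbar\,\Ex\frac{|c-c'|}n+\tfrac13\hbar^2\Bigl(1-\Ex\sum_\square p_\la(\square)^3\Bigr).
\]
Parts (b) and (c) of the lemma now give
\[
 \|O\|_2^2=\mathfrak m+\hbar\,\Ex|\theta(x_1)-\theta(x_2)|+\tfrac13\hbar^2(1-\mathfrak m).
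\]
Subtracting \eqref{eq_normPhi} proves \eqref{eq_defect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_criterion} for $\ka=\emptyset$]
The integral in \eqref{eq_defect} vanishes exactly for monotone alphabets. Indeed, its vanishing means that the atoms are correctly ordered, and that the continuous part has no mass to the left of an even atom or to the right of an odd one. We shall also use the shift. It is a normal endomorphism of $\M_0$ which increases by one the indices of $x_i$, $\sigma_i$ and $T_i$.

Suppose that the alphabet is monotone. Then $\Phi(x_1)=O\in\N_0$. If $a<b$, then $u(a)\ge u(b)$, with equality only if $\nu([a,b])=0$. The union of all nondegenerate $\nu$--null intervals is $\nu$--null. So $\Phi$ is strictly decreasing on a set of full measure, and $\N_0$ contains all bounded functions of $x_1$. Applying the shift, we see that it contains all bounded functions of $x$. By \eqref{eq_R}, it then contains $\sigma_i=\1_{x_i\ne x_{i+1}}\sigma_i+\1_{x_i=x_{i+1}}$. Thus $\N_0=\M_0$.

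Conversely, let $\N_0=\M_0$. Applying the shift, we see that $T_2,T_3,\dots$ generate an algebra containing $\sigma_i$ and the functions of $x_i$ for all $i\ge2$. So $O$ commutes with all of these. Its matrix $O_{xy}$ is therefore supported on the pairs $x\sim y$ with $x_i=y_i$ for $i\ge2$, and this forces $x=y$. Thus $O$ is a function of $x$, invariant under finite permutations of $x_2,x_3,\dots$. By the Hewitt--Savage law it is a function of $x_1$. Hence $O=\Phi(x_1)$, and the integral in \eqref{eq_defect} vanishes. It remains to apply Lemma \ref{lemma_reduction}.
\end{proof}

\subsection{Irreducibility: proof for infinite traces}

Now let $\ka\ne\emptyset$, so that $\nu$ has $k$ even and $l$ odd atoms. For a set $\Sigma$ of $s$ positions, let $Q_\Sigma\in\M$ be the indicator of the words whose stars occupy $\Sigma$. Put $Q=Q_{\{1,\dots,s\}}$. Then $\Tr Q_\Sigma=\dim\ka$ and
\[
 Q\M Q=\End\Sm^\ka\otimes\M_0.
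\]
The elements $T_iQ$ with $i\ne s$ generate the subalgebra $\End\Sm^\ka\otimes\N_0$. Here $\M_0$ and $\N_0$ are the algebras of Section \ref{sect_finite} for the same $\nu$.

\begin{lemma}\label{lemma_star}
Let the alphabet be monotone. Let $z_{m,n}\in\H[m,n]$ be the central projection onto the diagrams with $\la^\circ\ne\emptyset$. As $n\to\infty$, it increases to the indicator of the words having a star at some position $\ge m$.
\end{lemma}

\begin{proof}
By the branching rule, $z_{m,n}$ increases in $n$ and decreases in $m$. If $\max\Sigma<m$, then $Q_\Sigma$ commutes with $\H[m,n]$, and the functional $\Tr(Q_\Sigma\,\cdot\,)$ on this algebra is proportional to the trace with weights $s_\la(\omega)$. Hence $z_{m,n}Q_\Sigma=0$. It remains to show that $\Tr(Q_\Sigma z_{m,n})\to\Tr Q_\Sigma$ when $\max\Sigma=m$.

Consider the state $\Tr(Q_\Sigma\,\cdot\,)/\dim\ka$. It gives a joint law to the type $\la$ under $\H[m,n]$ and the type $\mu$ under $\H[m+1,n]$. The law of $\mu$ is $M_{n-m}$. Let $c$ be the content of the box $\la\setminus\mu$. We claim that
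\begin{equation}\label{eq_moments}
 \Ex\,q^{c}\le q^l,\qquad \Ex\,q^{-c}\le q^k .
\end{equation}

There is only one star in $[m,n]$, so $\H[m,n]$ does not act on the factor $\Sm^\ka$. By \eqref{eq_JM}, $\Ex\,q^c$ is an average of the numbers
\[
 \|(q^{-1/2}T_{n-1})\cdots(q^{-1/2}T_m)\,\delta_x\|^2,\qquad x_m=*.
\]
Expand this vector using \eqref{eq_R}. In each term, the letter standing at position $i$ just before $T_i$ is applied weakly increases with $i$, so it is always $\ge*$. Every letter smaller than $*$ is therefore simply moved one step to the left, with coefficient $1$. So the norm does not change if these letters are deleted from $x_m,\dots,x_n$.

By monotonicity, the remaining word consists of one star and odd letters. By Proposition \ref{prop_Hecke} and \eqref{eq_char}, its rearrangements span a module with characteristic $h_1e_{n_1}\cdots e_{n_l}$. All its constituents have at most $l+1$ columns, so the eigenvalues in \eqref{eq_JM} are at most $q^l$. This proves the first inequality.

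For the second, use $q^{1/2}T_i^{-1}=q^{-1/2}(T_i-q+1)$. Its diagonal term for unequal letters is supported on $x_i>x_{i+1}$. Now the letters larger than $*$ can be deleted. The remaining characteristic is $h_1h_{n_1}\cdots h_{n_k}$, whose constituents have at most $k+1$ rows. This proves \eqref{eq_moments}.

Thus $c$ is bounded in probability. If $\la^\circ=\emptyset$, then the box $\la\setminus\mu$ lies in one of the first $k$ rows or one of the first $l$ columns. The lengths of all these rows and columns of $\mu$ tend to infinity in probability. Hence $\mathrm{Prob}(\la^\circ=\emptyset)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_criterion} for $\ka\ne\emptyset$]
Suppose that the alphabet is monotone. Lemma \ref{lemma_star} with $m=s+1$ gives $Q\in\N$. Since $\N_0=\M_0$, we get $Q\M Q\subset\N$. Assume that $Q_\Sigma\M Q_\Sigma\subset\N$, and let $i\in\Sigma$, $i+1\notin\Sigma$. Then
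\[
 \sqrt q\,\sigma_iQ_\Sigma=\bigl(T_i-(q-1)\1_{x_i<x_{i+1}}\bigr)Q_\Sigma\in\N,
\]
so the same inclusion holds for $\sigma_i\Sigma$. Every set of $s$ positions is reached in this way. Thus $\N$ contains all the corners $Q_\Sigma\M Q_\Sigma$, together with partial isometries connecting them. Hence $\N=\M$.

Conversely, let $\N=\M$. Let $z_n\in\H(n)$ be the central projection onto the diagrams with $\la^\circ=\ka$. The diagrams with $\la^\circ\not\subset\ka$ have trace zero, so they act by zero. Therefore $z_n$ increases to a nonzero central projection of the factor $\M$, that is, to $1$.

Put $r_n=z_n(1-z_{s+1,n})$. If $\la^\circ=\ka$, the range of $r_n$ in $\Sm^\la$ is the irreducible module $\Sm^\ka\otimes\Sm^\mu$ over $\H(s)\otimes\H[s+1,n]$, where $\mu=\la\setminus\la^\circ$. Different $\la$ give different $\mu$. Consequently
\begin{equation}\label{eq_corner}
 r_n\H(n)r_n=\bigl(\H(s)\otimes\H[s+1,n]\bigr)r_n,\qquad
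 \Tr r_n\le\dim\ka\sum_\mu M_{n-s}(\mu)=\Tr Q.
\end{equation}
As in the proof of Lemma \ref{lemma_star}, $z_{s+1,n}Q=0$; this step did not use monotonicity. So $\Tr(r_nQ)=\Tr(z_nQ)\to\Tr Q$, and hence $\|r_n-Q\|_2\to0$.

Let $h\in\H(\infty)$. For large $n$, by \eqref{eq_corner}, we can write $r_nhr_n=h_nr_n$ with $h_n\in\H(s)\otimes\H[s+1,n]$ and $\|h_n\|\le\|h\|$. Then $h_nQ\to QhQ$ in $L_2$. It follows that $Q\M Q=\End\Sm^\ka\otimes\N_0$, so $\N_0=\M_0$. By Section \ref{sect_finite}, the atoms of $\nu$ are in the monotone order.

It remains to locate the star. By \eqref{eq_R},
\[
 \Tr(QU_sQ)=\hbar\,u(*)\dim\ka,
\]
and this is the limit of $\Tr(r_nU_sr_n)$. For a chain in the range of $r_n$, the box $\la^s\setminus\la^{s+1}$ is $(k+1,l+1)$, and $\la^{s+1}=\mu$. So \eqref{eq_diag} and \eqref{eq_phi} give
\[
 \Tr(r_nU_sr_n)=\dim\ka\sum_\mu M_{n-s}(\mu)\sum_{\square'}p_\mu(\square')\,\psi(l-k-c').
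\]
The sum runs over those $\mu$ to which $\ka$ can be attached outside the first $k$ rows and $l$ columns. Their probability tends to $1$. Average over $n$ and apply Lemma \ref{lemma_corners}(c), noting that $\theta\ne0$ almost surely. We get $u(*)=\sum\beta_j-\sum\alpha_i$, that is, $\nu((0,*))=\sum\alpha_i$. So the atoms to the left of $*$ are exactly the even ones, and the alphabet is monotone. Lemma \ref{lemma_reduction} completes the proof.
\end{proof}

\subsection{Realization of all characters: proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Take the parameters of $\chi$ from Theorem \ref{th_class}. Put an even atom of mass $\alpha_i$ at $a_i=(1-2^{-i})/3$ and an odd atom of mass $\beta_j$ at $1-a_j$. Spread the mass $\gamma$ uniformly over $(1/3,2/3)$, and put $*=1/2$ if $\ka\ne\emptyset$. This alphabet is monotone. Assertion 1 follows from Theorems \ref{th_trace} and \ref{th_criterion}.

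The left factor has $\M$ as a corner. If $\nu$ is a single atom, then $\PP$ is carried by one class, and $\M$ has type $I$. Otherwise $\PP$ has no atoms, and $\M$ has type $II$. If $\ka\ne\emptyset$, then $\Tr 1=\infty$. If $\ka=\emptyset$, the proof of Theorem \ref{th_trace} shows that the unit of $\A_{d+n}$ has trace at least $\int q^{\iota_n}\,d\nu^{\otimes n}$, which tends to infinity. This proves assertion 2.

Finally, $\M=\N$ is generated by countably many operators: the multiplications by the coordinates $x_i$, the $\sigma_i$, and the matrix units of $\End\Sm^\ka$. By Kaplansky's theorem, each of them is the strong limit of a bounded sequence from $\H(\infty)$. After passing to subsequences, the convergence is strong in $\ell_2([y])\otimes\Sm^\ka$ for almost every $y$. In each such space the listed operators act irreducibly. So $\e\A\e$ acts irreducibly in $\e\E_{[y]}$. This subspace generates $\E_{[y]}$ by Proposition \ref{prop_Hecke}, and assertion 3 follows.
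\end{proof}

\end{document}
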